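# Exact checkerboard lobe and self-similar devil's staircase of dipolar hardcore bosons on the square lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study hardcore bosons with untruncated dipolar repulsion on the square lattice, with no restriction on the unit cell. At zero hopping we prove that the half-filling plateau is exactly $\mu_-\le\mu\le\mu_+$, where $\mu_-/V=3.19387\ldots$ and $\mu_+/V=5.83975\ldots$ are known in closed form. Next to the plateau, the devil's staircase contains an exact rescaled copy of its own low-density part. In the classical spin approach we prove that the checkerboard lobe is exactly the half-ellipse $(\mu-\mu_-)(\mu_+-\mu)\ge16t^2$. The solid melts continuously into a two-sublattice supersolid, which is the global minimiser along both flanks of the lobe. For the full quantum model we prove that an incompressible checkerboard solid survives small hopping at every $\mu\in(\mu_-,\mu_+)$, and that this interval is sharp. All results follow from a positive decomposition of the dipolar interaction into interactions between bond charges.

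## 1 Introduction

Dipolar atoms in optical lattices realise extended Hubbard models with long-range repulsion, and checkerboard solids have been observed in them [1]. In one dimension the zero-hopping ground states form an exactly solvable devil's staircase [2]. In two dimensions the ground state is sensitive to details of the potential [3]. Reflection positivity identifies the checkerboard at the particle-hole symmetric point [4], but that argument does not extend to other chemical potentials.

The dipolar phase diagram has been studied by quantum Monte Carlo on finite lattices [5] and by mean-field theory with a few sublattices [6]. Koziol, Morigi and Schmidt [7], building on Ref. [8], optimised classical spins numerically on all unit cells up to a fixed extent. They found a staircase of apparently fractal structure, a half-filling plateau ending near $\mu/V\cong3.197$, and a supersolid around the checkerboard lobe. Such a search gives upper bounds on the energy, and cannot exclude a better state with a larger cell. This matters at a plateau edge, where the competitors are arbitrarily dilute arrays of vacancies, defect clusters or domain walls.

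In this work we prove matching lower bounds for the square lattice around half filling. The lobe and supersolid formulas below were obtained within a two-sublattice ansatz in Ref. [6]. Our contribution is the proof that no other state does better. Rademaker et al. [9] gave a scaling argument near half filling that assumes all particles stay on one sublattice, and discussed the competing domain walls. We prove this assumption for dipolar interactions near the plateau edge.

Section 2 introduces the model. Section 3 decomposes the interaction, and Section 4 treats its nearest-neighbour part. Section 5 covers the atomic limit and the mean-field phase diagram. Section 6 includes quantum fluctuations, and Section 7 concludes.

## 2 Hardcore bosons with dipolar repulsion

We set $V=1$ and consider, on $\mathbb Z^2$,

$$H=-t\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac12\sum_{x,y}v(x-y)n_xn_y-\mu\sum_xn_x ,$$

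with $t\ge0$, $v(z)=|z|^{-3}$ and $v(0)=0$. The effective coordination number is

$$Z=\sum_zv(z)=4\zeta(3/2)\beta(3/2)=9.0336217\ldots,$$

where $\beta$ is the Dirichlet beta function. Define

$$s=\tfrac14(1-2^{-1/2})Z=0.661472\ldots,\qquad \mu_\pm=\tfrac12Z\pm2s,\qquad h=\tfrac12Z-\mu .$$

The even sites form a square lattice of spacing $\sqrt2$. Hence $\mu_-=2^{-3/2}Z$ is the potential felt by a particle of the checkerboard, and the Fourier transform of $v$ satisfies

$$\hat v(\pi,\pi)=-4s,\qquad \hat v(0,\pi)=-2^{-3/2}\,4s .$$

In the second identity the odd sites cancel under $z_1\leftrightarrow z_2$.

### 2.1 Classical spin description

As in Ref. [7], each site carries an angle $\theta_x\in[0,\pi]$, with $u_x=\cos\theta_x=1-2n_x$. Equal azimuthal angles are optimal.

A *state* is any translation-invariant probability measure on angle configurations. A periodic pattern, with any unit cell, is represented by the uniform measure on its translates. We write $\langle\cdot\rangle$ for the mean amount per site. For a quantity defined on bonds this includes the sum over both orientations. A *ground state* minimises

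$$e=\tfrac12\langle n\,(v*n)\rangle-\mu\langle n\rangle-\tfrac t2\langle\sin\theta\sin\theta'\rangle ,$$

where $\theta,\theta'$ belong to the two ends of a bond. The filling is $f=\langle n\rangle$, and $e_{\rm cb}$ is the energy of the checkerboard. At $t=0$ the model is the classical lattice gas with $n_x\in\{0,1\}$.

### 2.2 Symmetry and bond charges

The map $\theta\to\pi-\theta$, $h\to-h$ leaves $e-e_{\rm cb}$ invariant. To each bond we assign the *charge*

$$q=\tfrac12(u+u')=1-n-n'\in[-1,1].$$

It vanishes in the checkerboard. We write $q_\pm=\max(\pm q,0)$.

## 3 Positive decomposition of the long-range interaction

Let $X=\delta_{-e_1}+2\delta_0+\delta_{e_1}$, and define $Y$ likewise with $e_2$. Products of kernels denote convolutions, and $J^T(z_1,z_2)=J(z_2,z_1)$. For a finite set $S$, let $\Gamma_S(z)$ count the ordered pairs of distinct points of $S$ with difference $z$.

**Lemma 1.** There is an even kernel $J$ on $\mathbb Z^2$ with the following properties.

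- **(a)** $v=s\,\mathbf 1_{|z|=1}+XJ+YJ^T$.
- **(b)** $J(0)=J(\pm e_1)=0$ and $J>0$ elsewhere. Its sum is $\bar J=\mu_-/4=0.798467\ldots$
- **(c)** $J=\sum_Sw_S\Gamma_S$ with $w_S\ge0$ and $W:=\sum_Sw_S|S|<0.445$.
- **(d)** $\sum_{|z|\ge\ell}\big(J(z)+|z|\,|J(z+e_i)-J(z)|\big)\le C/\ell$ for $i=1,2$.

*Proof.* **Step 1: Gaussians.** Let $\varphi_a(x)=e^{-ax^2}$ on $\mathbb Z$ and $p=e^{-a}$. Jacobi's triple product reads

$$\sum_x\varphi_a(x)e^{ikx}=\prod_{m\ge1}(1-p^{2m})\big[(1-p^{2m-1})^2+p^{2m-1}(2+2\cos k)\big].$$

This is a power series with positive coefficients in $2+2\cos k$, the symbol of $X$. The powers of $X$ are binomial kernels. Therefore

$$\varphi_a=c_a\delta_0+X\kappa_a ,$$

where $c_a>0$ and $\kappa_a(x)$ is positive, even and nonincreasing in $|x|$.

For $z\ne0$ we have $v(z)=\int_0^\infty\varphi_a(z_1)\varphi_a(z_2)\,d\nu(a)$, with $d\nu=2\sqrt{a/\pi}\,da$. Put

$$P_{xy}=\int\kappa_a(x)\kappa_a(y)\,d\nu,\qquad L_x=\int c_a\kappa_a(x)\,d\nu,\qquad L(x,y)=L_x\delta_{y0}.$$

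Then

$$v+4s\,\delta_0=XYP+XL+YL^T. \tag{1}$$

Away from the origin this follows by multiplying out. All terms are nonnegative, so $P$ and $L$ are summable. The value at the origin follows because the Fourier transform of the right side vanishes at $(\pi,\pi)$.

**Step 2: a few coefficients.** Evaluate (1) at $z=0$, and its Fourier transform at $(0,\pi)$ and $(0,0)$:

$$s=P_{00}+2P_{10}+P_{11}+L_0+L_1,\qquad \sum L=(1-2^{-3/2})s,\qquad 16\sum P+8\sum L=Z+4s. \tag{2}$$

Thus $\sum P=0.51617$ to five decimals.

Let $K=YP+L$. For $x\ge1$ we have $v(x,y)=(XK)(x,y)$, and in particular $K\le v/2$. Telescoping gives

$$K_{xy}=\sum_{m\ge1}(-1)^{m-1}m\,v(x+m,y)\qquad(x\ge0).$$

Hence

$$\begin{aligned}
K_{00}&=2P_{00}+2P_{10}+L_0=\pi^2/12=0.822467\ldots,\\
K_{10}&=2P_{10}+2P_{11}+L_1=\tfrac34\zeta(3)-\pi^2/12=0.079076\ldots,\\
K_{11}&=P_{10}+2P_{11}+P_{12}=\sum_{n\ge2}(-1)^n(n-1)(n^2+1)^{-3/2}.
\end{aligned}\tag{3}$$

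An alternating series whose terms decrease convexly to zero is at least half its first term. The terms of the last series are convex for $n\ge3$, so

$$K_{11}\ge .089443-.063246+.042800-.030172+.022216-.016971+\tfrac12(.013358)>0.0507 .$$

The alternating sum of (1) along the column $x=2$ gives

$$L_1\le L_1+2L_2+L_3=\sum_{y\in\mathbb Z}(-1)^y(y^2+4)^{-3/2}.$$

These terms are convex for $y\ge1$, so

$$L_1\le\tfrac18-2\big(.089443-.044194+.021335-.011180+.006403-.003953+\tfrac12(.002592)\big)<0.0068 .$$

Set $\varepsilon=P_{11}-L_1$. From $P_{10}\ge P_{11}\ge P_{12}$ and (3),

$$0<\tfrac12K_{11}-\tfrac14K_{10}-\tfrac34L_1\le\varepsilon\le\tfrac14K_{10}<0.02. \tag{4}$$

**Step 3: definition of $J$.** Let $P^{\rm far}$ and $L^{\rm far}$ be the restrictions to $\|z\|_\infty\ge2$, and put $B=2P_{10}+P_{11}+L_1$. Define

$$J=J^{\rm near}+\tfrac12YP^{\rm far}+L^{\rm far},$$

where the only nonzero values of $J^{\rm near}$ are

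| $z$ | $(0,\pm1)$ | $(0,\pm2)$ | $(\pm1,\pm1)$ | $(\pm1,\pm2)$ |
|---|---|---|---|---|
| $J^{\rm near}(z)$ | $P_{00}/2+B$ | $B/2$ | $\varepsilon/2$ | $P_{11}/2$ |

The far terms reproduce the far terms of (1). By symmetry, the remaining terms in (a) need checking at five nonzero sites only. Using (2), both sides equal:

| site | value |
|---|---|
| $(1,0)$ | $2P_{00}+6P_{10}+4P_{11}+L_0+2L_1$ |
| $(1,1)$ | $P_{00}+4P_{10}+4P_{11}$ |
| $(2,0)$ | $2P_{10}+2P_{11}+L_1$ |
| $(2,1)$ | $P_{10}+2P_{11}$ |
| $(2,2)$ | $P_{11}$ |

At the origin both sides of (a) vanish. This proves (a). Part (b) follows from (4) and from summing (a).

Outside a finite set, $J=\frac12YP+L$. This kernel is nonincreasing in $|z_1|$ and in $|z_2|$, and (a) gives $J\le v/2$. In an annulus $R\le|z|<2R$, the variation of $J$ along each of the $O(R)$ rows or columns is therefore $O(R^{-3})$. Summing over dyadic $R$ gives (d).

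**Step 4: the sets $S$.** Let $\Lambda=\sum P^{\rm far}$. Equations (2) and (3) give

$$\Lambda=\sum P-(K_{00}-s+2K_{10}+\varepsilon)=0.1970\ldots-\varepsilon,$$

$$J^{\rm near}(e_2)=\tfrac12(K_{00}-s)+K_{10}-\tfrac12\varepsilon=0.1595\ldots-\tfrac12\varepsilon .$$

For each $z$ with $\|z\|_\infty\ge2$, give the set $\{0,e_2,z,z+e_2\}$ the weight $P(z)/4$. These sets contribute $\frac12YP^{\rm far}+\frac\Lambda2(\delta_{e_2}+\delta_{-e_2})$ to $J$. This kernel has total mass $3\Lambda$, while the contribution to $W$ is only $\Lambda$.

Since $J^{\rm near}(e_2)>\Lambda/2$, the remainder of $J$ is nonnegative. We represent it by two-point sets, whose contribution to $W$ equals its mass. Thus

$$W=\bar J-2\Lambda=0.4044\ldots+2\varepsilon<0.445.\qquad\square$$

For a field on bonds, define

$$Q(q)=\tfrac12\langle q\,(J*q)\rangle .$$

Here only parallel bonds interact: horizontal ones through $J$, vertical ones through $J^T$. By Lemma 1(b), two distinct parallel bonds repel exactly when they share no site. Inserting Lemma 1(a) into the energy gives

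$$e-e_{\rm cb}=\Big\langle\tfrac s4(1+uu')-\tfrac t2\sin\theta\sin\theta'-\tfrac h4q\Big\rangle+Q(q). \tag{5}$$

We now bound this by local terms that vanish in the checkerboard, in the spirit of m-potentials [10].

## 4 The nearest-neighbour part

The bracket in (5) is a nearest-neighbour model with repulsion $s$. For $\tau=2t/s<1$, set

$$b=\sqrt{1-\tau^2},\qquad q_*=\frac b{1+\tau},\qquad A=\cos\frac{\theta+\theta'}2,\qquad D=\cos\frac{\theta-\theta'}2 .$$

Then $q=AD$ and $0\le D\le1$. We have $uu'=A^2+D^2-1$ and $\sin\theta\sin\theta'=D^2-A^2$, so (5) becomes

$$e-e_{\rm cb}=s\langle G\rangle+Q(q)-\tfrac14(h-2sb)\langle q\rangle,\qquad G=\tfrac{1+\tau}4(A-q_*D)^2. \tag{6}$$

The curve $G=0$ is the known degenerate family of the nearest-neighbour model at its spin-flop transition [11]. Define

$$\psi(q)=b\,q_-+\tfrac{1+\tau}4(|q|-q_*)_+^2 .$$

Since $(A-q_*D)^2=4q_*q_-+(|A|-q_*D)^2$ and $|A|-q_*D\ge|q|-q_*$, we have

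$$G\ge\psi(q). \tag{7}$$

**Lemma 2.** Every bond field with $|q|\le1$, whether or not it comes from a configuration, satisfies

$$Q(q)\ge-W\langle q_-\rangle,\qquad Q(q)\ge-0.56\,\langle\psi(q)\rangle .$$

The same bounds hold for finitely supported fields, with sums in place of means.

*Proof.* For $x_1,\dots,x_k\in[-1,1]$ we have

$$\sum_{i<j}x_ix_j+\sum_i(x_i)_-\ge0. \tag{8}$$

Indeed, the left side is affine in each variable on $[-1,0]$ and on $[0,1]$. For $x_i\in\{-1,0,1\}$ it equals $M(M-1)/2\ge0$, where $M=\sum_ix_i$. Applying (8) to all translates of the sets in Lemma 1(c) gives the first bound.

Since $\frac54W<0.56$, the second bound follows in the same way from

$$\sum_{i<j}q_iq_j+\tfrac54\sum_i\psi(q_i)\ge0. \tag{9}$$

If $\tau\le3/5$, then $b\ge4/5$, and (8) implies (9).

If $\tau>3/5$, put $x=q/q_*$ and $\Phi(x)=4x_-+(|x|-1)_+^2$. Then $\frac54\psi(q)\ge\frac12q_*^2\Phi(x)$. It therefore suffices to show that

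$$2\sum_{i<j}x_ix_j+\sum_i\Phi(x_i)=M^2-2M+\sum_i\big[\Phi(x_i)-x_i^2+2x_i\big]$$

is nonnegative. If all $|x_i|\le1$, this follows from (8). Otherwise, each square bracket is nonnegative, and it equals $1$ when $|x_i|\ge1$. The expression is then at least $(M-1)^2$. $\square$

## 5 Phase diagram around half filling

### 5.1 Atomic limit: self-similarity of the staircase

**Theorem 1.** Let $t=0$.

**(a)** The checkerboard is a ground state if and only if $\mu_-\le\mu\le\mu_+$.

**(b)** There is $\delta_0>0$ with the following property. For $\mu=\mu_--\delta$ and $0<\delta\le\delta_0$, every ground state leaves one sublattice empty. The vacancies on the other sublattice form a ground state of the same lattice gas at chemical potential $2^{3/2}\delta$. Conversely, each such vacancy state gives a ground state. The ground-state fillings therefore correspond through

$$f(\mu_--\delta)=\tfrac12-\tfrac12f(2^{3/2}\delta).$$

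Every plateau at small chemical potential thus reappears below $\mu_-$, with its width multiplied by $2^{-3/2}$. The same happens above $\mu_+$ by symmetry.

*Proof.* Here $G=q_-$, and with $\delta=\mu_--\mu$ equation (6) reads

$$e-e_{\rm cb}=s\langle q_-\rangle+Q(q)-\tfrac\delta4\langle q\rangle .$$

**(a)** By Lemma 2 this is nonnegative at $\mu_-$, and by symmetry at $\mu_+$. It is affine in $\mu$, so it is nonnegative in between. Outside the interval, a sufficiently dilute lattice of vacancies or extra particles lowers the energy.

**(b)** Take $3/4$ of the bound $Q(q)\ge-W\langle q_-\rangle$ and $1/4$ of the elementary bound $Q(q)\ge Q(q_+)-\bar J\langle q_-\rangle$. For any bond field with $|q|\le1$ this gives

$$s\langle q_-\rangle+Q(q)\ge0.1\langle q_-\rangle+\tfrac14Q(q_+). \tag{10}$$

*Geometry.* The staggered spin $(-1)^{x_1+x_2}u_x$ changes sign exactly across the charged bonds. Every plaquette therefore contains an even number of them. Connect two charged bonds if they lie on a common plaquette. Each component then consists either of the four bonds at one site, all with equal charge, or of at least five bonds.

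Call a four-bond component of positive charge a *vacancy*. Call every other charged bond a *wall bond*. Among five bonds three are parallel, and among three parallel bonds two are disjoint. So within a fixed distance of any wall bond there is a negative wall bond, or a pair of disjoint parallel positive wall bonds.

Call a vacancy *isolated* if no other charged bond lies within distance $\ell$ of its bonds. Let $m_x$ indicate the sites of isolated vacancies. Split $q=q^{\rm iso}+q^{\rm rest}$, where $q^{\rm iso}$ is carried by the isolated vacancies. Let $\rho_w$ be the density of wall bonds and $\rho_r=\langle|q^{\rm rest}|\rangle$.

*Lower bound.* Lemma 1(a) gives $Q(q^{\rm iso})=\frac12\langle m\,(v*m)\rangle$. By Lemma 1(d), the cross term between the two parts is at least $-C\langle q_-\rangle/\ell$.

Apply (10) to $q^{\rm rest}$. By the geometric observation and Lemma 1(b), its right side controls $\rho_w$ with a constant independent of $\ell$. A vacancy that is not isolated lies near a wall bond or another vacancy. Hence the right side also controls $\rho_r$, with an $\ell$-dependent constant. For large $\ell$ we obtain

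$$e-e_{\rm cb}\ge\tfrac12\langle m\,(v*m)\rangle-\delta\langle m\rangle+c\rho_w+(c_\ell-\delta/4)\rho_r, \tag{11}$$

with $c,c_\ell>0$ and $c$ independent of $\ell$.

*Comparison state.* Move each isolated vacancy on an odd site by $e_1$, and call the resulting indicator $m'$. Remove the particles at these sites from the even checkerboard, and average over translations. This state has energy

$$e'=e_{\rm cb}+\tfrac12\langle m'(v*m')\rangle-\delta\langle m'\rangle. \tag{12}$$

The move affects only pairs of opposite parity. It changes the interaction at separation $z$ by at most $C|z|^{-4}$.

Every path between the members of such a pair contains a wall bond. To see this, fill all vacancies. The two sites are then both occupied and have opposite parity, and the only charged bonds left are the wall bonds. The density of pairs at separation $z$ is therefore at most $\|z\|_1\rho_w$, and the total change is at most

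$$C\rho_w\sum_{|z|\ge\ell}|z|^{-3}\le C'\rho_w/\ell .$$

Fix $\ell>C'/c$ and take $\delta_0=2c_\ell$. Then (11) gives $e\ge e'+\frac12c_\ell\rho_r$.

A ground state must have $\rho_r=0$. It is thus almost surely a checkerboard with vacancies. For all such states (12) is exact. Rescaling the occupied sublattice by $1/\sqrt2$ turns (12) into $e_{\rm cb}$ plus $2^{-5/2}$ times the lattice-gas energy at chemical potential $2^{3/2}\delta$. $\square$

### 5.2 The checkerboard lobe

**Theorem 2.** The checkerboard is a ground state of the classical spin model if and only if

$$(\mu-\mu_-)(\mu_+-\mu)\ge16t^2 .$$

In this region it is the only ground state, except at the tip $\mu=Z/2$, $t=s/2=0.330736\ldots$

*Proof.* The region is $\tau\le1$, $|h|\le2sb$. Let $\tau<1$ and $h=2sb$. Equations (6) and (7) and Lemma 2 give

$$e-e_{\rm cb}\ge(s-0.56)\langle G\rangle\ge0 .$$

If $e=e_{\rm cb}$, then $G=0$ almost surely. Hence $q\ge0$ and $Q(q)=0$. By Lemma 1(b), the correlation between parallel charges vanishes at all but three separations. Averaging $q$ over large boxes then gives $\langle q\rangle=0$. Thus $AD=0$ and $A=q_*D$, which forces $A=D=0$ on every bond. This is the checkerboard.

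Symmetry gives the same conclusion at $h=-2sb$. Intermediate $h$ follow because the energy is affine in $h$, and the tip follows by continuity.

For the converse, let $\tau<1$ and $h>2sb$. For any $q\in(0,q_*)$, the two-sublattice pattern

$$\theta_{1,2}=\arccos\sqrt{qq_*}\pm\arccos\sqrt{q/q_*} \tag{13}$$

has $G=0$ and constant charge $q$. Its energy is $e_{\rm cb}+\bar Jq^2-\frac12(h-2sb)q$, which is below $e_{\rm cb}$ for small $q$. The case $h<-2sb$ is symmetric.

For $\tau\ge1$, a uniform angle with $\cos\theta=q$ gives $e-e_{\rm cb}=\frac s2(1-\tau)-\frac h2q+O(q^2)$. This can be made negative everywhere except at the tip. $\square$

### 5.3 The supersolid on the flanks

**Theorem 3.** For each $0<t<s/2$ there is $q_0>0$ with the following property. Whenever

$$\bar q:=\frac{h-\sqrt{4s^2-16t^2}}{\mu_-}\in(0,q_0],$$

the only ground state is the supersolid (13) with $q=\bar q$. Its filling is $f=(1-\bar q)/2$. The transition out of the solid is continuous, and the compressibility jumps from $0$ to $1/(2\mu_-)$. The upper flank follows by symmetry.

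*Proof.* Completing the square in (6) gives

$$e-e_{\rm cb}+\bar J\bar q^{\,2}=s\langle G\rangle+Q(q-\bar q). \tag{14}$$

The right side vanishes on the claimed state. Below, $C$ depends only on $\tau$.

*A gradient estimate.* Fix the angle $\theta$ at one end of a bond. As a function of $\phi=\theta'/2\in[0,\pi/2]$,

$$A-q_*D=(1-q_*)\cos\tfrac\theta2\cos\phi-(1+q_*)\sin\tfrac\theta2\sin\phi=R\sin(\phi_0-\phi),$$

with $\phi_0\in[0,\pi/2]$ and $R\ge1-q_*>0$. Thus $|\phi-\phi_0|\le C\sqrt G$. For two bonds sharing a site it follows that $|D-D'|\le C(\sqrt G+\sqrt{G'})$.

Now take two parallel bonds that differ by a unit translation. Let $g$ be the sum of $\sqrt G$ over both bonds and, if they are disjoint, over one bond joining them. Then $|D-D'|\le Cg$ and $\langle g^2\rangle\le C\langle G\rangle$. Moreover $|q-q_*D^2|\le CDg$, which implies $D\le C(\sqrt{q_+}+g)$. Combining these bounds,

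$$|q-q'|\le C\Big(\sqrt{\min(q_+,q'_+)}+g\Big)g. \tag{15}$$

*Splitting the charge.* For small $\eta>0$, write $q=y+r$ with $y=\min(q_+,\eta)$. Assume $\bar q\le J(e_2)\eta/(2\bar J)$, so that $\bar q<\eta$. Then

$$Q(q-\bar q)=Q(r)+Q(y-\bar q)+\langle r\,J*(y-\bar q)\rangle .$$

We bound the three terms in turn.

1. Since $\psi(r)\le\psi(q)\le G$, Lemma 2 gives $Q(r)\ge-0.56\langle G\rangle$.

2. We have $|y-y'|^2\le C\eta g^2$. This is trivial if $g^2\ge\eta$ or if both charges exceed $\eta$, and otherwise follows from (15). Since $\hat J$ is continuous and $\hat J(0)=\bar J$, we also have $\hat J(k)\ge\bar J/2-C\sum_i|e^{ik_i}-1|^2$. The spectral representation of the correlations of $y-\bar q$ then gives
$$Q(y-\bar q)\ge\tfrac14\bar J\langle(y-\bar q)^2\rangle-C\eta\langle G\rangle .$$

3. Everywhere $|J*(y-\bar q)|\le\bar J\eta$. Where $r<0$, we have $|r|=q_-\le G/b$. Where $r>0$, we have $q>\eta$, and we consider the charge $q'$ of an adjacent disjoint parallel bond. If $q'\ge\eta/2$, then $J*(y-\bar q)\ge J(e_2)\eta/2-\bar J\bar q\ge0$. If $q'<\eta/2$, then $q\le2(q-q')$, and (15) gives $r\le q\le Cg^2$. The third term is therefore at least $-C\eta\langle G\rangle$.

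The right side of (14) is thus at least

$$(s-0.56-C\eta)\langle G\rangle+\tfrac14\bar J\langle(y-\bar q)^2\rangle .$$

Choose $\eta<q_*$ with $C\eta<0.1$. Every ground state then has $G=0$ and $q=\bar q$ on every bond. This fixes $A$ and $D$, so the two ends of every bond carry the angles (13). These angles are distinct and lie in $(0,\pi)$, so the state has both diagonal and off-diagonal order. $\square$

## 6 Beyond the classical spin approach

Let $\Omega$ be a finite rectangle containing $N_0$ even sites. Freeze the sites outside $\Omega$ in the checkerboard with occupied even sites. Let $H_\Omega$ be the quantum Hamiltonian with hopping inside $\Omega$ and the full dipolar interaction.

**Theorem 4.** Let $I\subset(\mu_-,\mu_+)$ be compact and let $\epsilon>0$. There is $t_0>0$, independent of $\Omega$, such that for $\mu\in I$ and $t\le t_0$:

- the ground state of $H_\Omega$ has exactly $N_0$ particles;
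- each mean occupation is within $\epsilon$ of its checkerboard value.

If instead $\mu\notin[\mu_-,\mu_+]$ and $t$ is small enough, the filling stays bounded away from $1/2$ as both sides of $\Omega$ grow.

The proof uses space-time contours [12] and Dobrushin's device of translating the interior of a contour [13]. Contours with long-range connectivity also appear in Ref. [14].

*Proof.* By (5), the diagonal energy relative to the checkerboard is

$$U(q)=\sum_{\rm bonds}\Big(\tfrac s2q^2-\tfrac h4q+\tfrac12q\,(J*q)\Big).$$

Take any finitely supported field with values in $\{0,\pm1\}$. Lemma 2 gives $U\ge0.2\sum q_-$ at $h=2s$. Replacing $q$ by $-q$ gives $U\ge0.2\sum q_+$ at $h=-2s$. Interpolating, we find $c>0$ such that

$$U(q)\ge c\sum|q|\qquad(\mu\in I). \tag{16}$$

*Contours.* Expand $\operatorname{Tr}e^{-MTH_\Omega}$ in periodic trajectories in imaginary time $\lambda$. A trajectory with $k$ hops has the positive weight $t^k\exp(-\int U\,d\lambda)$, integrated over the hopping times.

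Divide time into $M$ slices of length $T$. A cell $(x,j)$ is *excited* if some bond at $x$ is charged at some time in slice $j$. Two cells are adjacent if $\|x-x'\|_\infty\le\ell$ and their slices are equal or consecutive, where $\ell\ge3$. A *contour* $\gamma$ is a connected component of excited cells, together with the history $\gamma(\lambda)$ of its charged bonds.

A hop toggles the six bonds adjacent to the hopping bond. These all belong to one contour, and their total charge is unchanged. Each contour therefore has a conserved total charge.

Let $\sigma_\gamma(x,\lambda)=\pm1$ equal $+1$ outside $\Omega$ and change sign exactly across $\gamma(\lambda)$. The staggered spin, normalised to $+1$ outside $\Omega$, is the product of all the $\sigma_\gamma$. By the definition of adjacency, $\sigma_\gamma$ is constant on the $\ell$-neighbourhood of any other contour.

*Erasing a contour.* Delete $\gamma$, and translate by $e_1$ every contour on which $\sigma_\gamma=-1$. The translated contours stay inside $\Omega$ and do not meet the others. On them, the sign change caused by the deletion cancels the sign change caused by the odd translation. All remaining charges and hops are therefore preserved, and the result is an allowed trajectory. Given $\gamma$, this map is injective and preserves the remaining hopping times.

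At each time, three terms contribute to the drop in $U$.

- The energy of $\gamma$ alone is at least $c|\gamma(\lambda)|$, by (16).
- Its interaction with the other contours is at most $C|\gamma(\lambda)|/\ell$ in absolute value, by Lemma 1(d).
- The interaction between translated and untranslated contours changes by at most $C|\gamma(\lambda)|/\ell$. Indeed, any path between such a pair of bonds crosses $\gamma(\lambda)$. There are thus at most $2\|z\|_1|\gamma(\lambda)|$ pairs at separation $z$, and Lemma 1(d) applies.

Fix $\ell$ so large that $U$ drops by at least $\frac c2|\gamma(\lambda)|$.

*Counting.* Consider contours supported on a given set of $m$ cells. At most $2m$ bond-slices have both end cells in this set. The contour is determined by which of them are charged at the start of their slice, and by its $k$ hops.

Let $p$ of these bond-slices be charged throughout. Every cell either touches one of them, or is one of the eight sites at or next to a hop. Hence $m\le2p+8k$.

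For small $\vartheta$, choose $T$ with $e^{-cT/2}=\vartheta^2$, and put $t_0=\vartheta^8/T$. The probability that the given set is the support of a contour is at most

$$4^m\,\vartheta^m\sum_{k\ge0}\frac{(2m)^k}{k!}=(4e^2\vartheta)^m .$$

At most $(e\Delta)^m$ connected sets of $m$ cells contain a given cell, where $\Delta=3(2\ell+1)^2$. Put $\xi=4e^3\Delta\vartheta$, and take $\vartheta$ so small that $\xi\le1/2$.

*Conclusion.* The total charge equals $4(N_0-N)$. If $N\ne N_0$, some contour has nonzero charge and hence meets all $M$ slices. This has probability at most $C|\Omega|2^{-M}$. Letting $M\to\infty$ shows that every ground state has $N=N_0$. The ground state is unique by the Perron–Frobenius theorem, or by (16) if $t=0$.

If $n_x$ differs from its checkerboard value at time $0$, some contour encloses $x$. A contour with $m$ cells that does so has a cell in the first slice within distance $2m$ of $x$. The probability is at most $\sum_{m\ge1}(4m+1)^2\xi^m$, which is below $\epsilon$ for small $\vartheta$.

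Finally, let $\mu\notin[\mu_-,\mu_+]$. By Theorem 1(a), a periodic pattern has energy $-c'|\Omega|+o(|\Omega|)$ relative to the checkerboard, with $c'>0$. Since $U\ge0$ at $h=0$, we have $U\ge-|h||N-N_0|$. The hopping term has norm at most $2t|\Omega|$. Hence every ground state satisfies

$$|h|\,|N-N_0|\ge(c'-2t-o(1))|\Omega|.\qquad\square$$

The particle number is constant over the whole interval $I$. The solid is therefore incompressible, with a charge gap that is uniform in the volume.

## 7 Conclusions

We have determined the half-filling plateau and the mean-field checkerboard lobe of square-lattice dipolar bosons exactly, over all unit cells and all translation-invariant aperiodic states. The exact edge $\mu_-/V=\sqrt2\,\zeta(3/2)\beta(3/2)=3.19387\ldots$ replaces the estimate $3.197$ of Ref. [7]. The fractal appearance noted there becomes an exact scaling relation near this edge. The adjoining supersolid is a global minimiser, and the same interval $(\mu_-,\mu_+)$ is the base of the quantum lobe.

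That single vacancies set the plateau edge is not automatic. On the honeycomb lattice, the lattice sums of Ref. [7] give $Z^{\rm hc}=6.57885$ and a vacancy threshold $\mu_v=3^{-3/2}\times11.03418=2.12353$. At $\mu=\mu_v$, replace the three particles around an empty site by one particle on that site. The energy changes by

$$Z^{\rm hc}-2\mu_v-3+3^{-1/2}\approx-0.091<0 .$$

The honeycomb plateau therefore ends before single vacancies become favourable.

Our theorems concern the square lattice only, and the constants $\delta_0$, $q_0$ and $t_0$ are not evaluated. We do not prove that the staircase is complete, and Theorems 2 and 3 are statements about the classical spin model. Off-diagonal order in the doped quantum solid, and the exact plateau edges on the honeycomb and triangular lattices, are not settled here.

## References

[1] L. Su et al., Nature **622**, 724 (2023).

[2] J. Hubbard, Phys. Rev. B **17**, 494 (1978); P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

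[3] G. I. Watson, *Repulsive particles on a two-dimensional lattice*, arXiv:cond-mat/9608155.

[4] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[5] B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller and G. Pupillo, Phys. Rev. Lett. **104**, 125301 (2010).

[6] D. Yamamoto, A. Masaki and I. Danshita, *Quantum phases of hardcore bosons with long-range interactions on a square lattice*, arXiv:1206.2694.

[7] J. A. Koziol, G. Morigi and K. P. Schmidt, *Quantum phases of hardcore bosons with repulsive dipolar density-density interactions on two-dimensional lattices*, arXiv:2311.10632.

[8] J. A. Koziol, A. Duft, G. Morigi and K. P. Schmidt, arXiv:2212.02091.

[9] L. Rademaker, Y. Pramudya, J. Zaanen and V. Dobrosavljević, *Influence of long-range interactions on charge ordering phenomena on a square lattice*, arXiv:1306.4765.

[10] W. Holsztyński and J. Slawny, Commun. Math. Phys. **61**, 177 (1978).

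[11] H. Matsuda and T. Tsuneto, Prog. Theor. Phys. Suppl. **46**, 411 (1970).

[12] J. Ginibre, Commun. Math. Phys. **14**, 205 (1969); C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

[13] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[14] L. Affonso, R. Bissacot, E. O. Endo and S. Handa, arXiv:2105.06103.
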